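# Green functions on stationary varifolds without indecomposability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo determined the asymptotics of the Green function of a stationary integral varifold, at the pole and at infinity, when all tangent cones there are indecomposable and have small singular sets. We determine both asymptotics with no hypothesis on tangent cones or singular sets. At infinity, the leading coefficient is the reproducing kernel of the space of bounded harmonic functions. We also prove a Harnack inequality valid at every point, characterize when the Green function has a Euclidean lower bound, and extend Guo's convergence theorem to limits with higher multiplicity and with codimension-one singularities.

## 1. Introduction

Throughout, $n\ge3$ and $V$ is a nonzero stationary integral $n$-varifold in an open set $U\subset\mathbb R^N$, with weight $\mu$ and support $M$. Integrals are with respect to $\mu$ unless indicated. Put
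$$A_ru(x)=\frac1{\omega_nr^n}\int_{B_r(x)}u,\qquad \Theta(x,r)=A_r1(x),\qquad \Gamma(x,y)=\Gamma_x(y)=c_n|x-y|^{2-n},$$
where $c_n=1/(n(n-2)\omega_n)$. Let $\Theta(x)=\Theta(x,0)$ and $\Theta_\infty$ be the limits of $\Theta(x,r)$ as $r\to0$ and $r\to\infty$. Euclidean volume growth means $\Theta_\infty<\infty$. Objects attached to a sequence $V_i$ carry the index $i$.

A stationary integral varifold is *indecomposable* if it is not the sum of two nonzero ones. We use three subsets of $M$:

- $\operatorname{reg}V$: the points near which $V$ is an integer multiple of a smooth submanifold;
- $\operatorname{Indec}V$: the points where every tangent cone is indecomposable;
- $\mathcal I$: the points where at least one tangent cone is indecomposable.

For an open set $\Omega\Subset U$, let $G_\Omega(x,y)$ be the Dirichlet Green function. We also allow $\Omega=U=\mathbb R^N$, and then write $G$. The construction is recalled in §3.

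Write $[u]_{x,\rho}$ for the $\mu$-average of $u$ on $B_\rho(x)$. Point values always mean $u(x)=\lim_{\rho\to0}[u]_{x,\rho}$. For harmonic functions this limit exists at every point of $M$ (Lemma 1).

### Known results

Cheng, Li and Yau [3] proved $G\le\Gamma$ on smooth minimal submanifolds. Bombieri and Giusti [2] proved Poincaré and Harnack inequalities on area-minimizing boundaries; Ding, Jost and Xin [6] extended the method to stationary indecomposable currents. Harmonic functions of a given polynomial growth on a minimal submanifold with Euclidean volume growth form a finite-dimensional space [4, 12].

For Green functions on stationary varifolds, the best results I know are Guo's [11]. Those concerning $G$ assume Euclidean volume growth. Call a singular set *small* if it has locally finite $\mathcal H^{n-2}$ measure.

1. **Harnack inequality** (Theorem 1.4). It holds on small balls centred at points of $\operatorname{Indec}V$, also for nearby varifolds.
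2. **Convergence** (Theorem 1.7). Green functions converge as $V_i\to V$ if $V$ has multiplicity one and small singular set, and the poles tend to a point of $\operatorname{Indec}V$.
3. **Asymptotics** (Theorem 1.8, Corollary 1.9). If $x$ is regular, or all tangent cones at $x$ are indecomposable with small singular set, then $G(x,y)/\Gamma(x,y)$ is at most $1/\Theta(x)$ and tends to this value as $y\to x$. If all tangent cones at infinity are indecomposable with small singular set, the ratio tends to $1/\Theta_\infty$ as $y\to\infty$.
4. **Lower bound** (Theorem 1.10). If both conditions on cones in item 3 hold and $M=\operatorname{reg}V\cup\operatorname{Indec}V$, then $G(x,\cdot)\ge c\,\Gamma_x$ for some $c>0$.

### New results

The first theorem needs no hypothesis on $V$ or $x$, not even volume growth, and it gives a rate.

**Theorem 1 (the pole).** For all distinct $x,y\in M\cap\Omega$,
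$$G_\Omega(x,y)=G_\Omega(y,x)\le\Gamma(x,y)/\Theta(x).$$
If $B_R(x)\Subset\Omega$ and $|y-x|<R/2$, then
$$1-\Theta(x)\frac{G_\Omega(x,y)}{\Gamma(x,y)}\le\Big(\frac{|y-x|}R\Big)^{n-2}+C(n)\,\Theta(x,R)^{1-2/n}\big(\Theta(x,R)-\Theta(x)\big)^{2/n}.$$
Hence $G_\Omega(x,y)/\Gamma(x,y)\to1/\Theta(x)$ as $y\to x$, at every $x\in M\cap\Omega$.

The usual Harnack inequality can fail at decomposable points. Part (a) below is a sharp substitute that applies at every point, at all small scales.

**Theorem 2 (Harnack inequality).**

(a) For $\Lambda\ge1$ there are $\varepsilon,C>0$, depending only on $n$ and $\Lambda$, with the following property. Suppose $B_R(x)\Subset U$, $0<\rho\le R/4$, $\Theta(x,R)\le\Lambda$, and $e:=\Theta(x,R)-\Theta(x,\rho)\le\varepsilon$. If $u\ge0$ is harmonic near $\overline B_R(x)$, then
$$\Theta(y)u(y)\le\frac{1+Ce}{(1-4|y-x|/R)^n}\,A_\rho u(x)\qquad\text{for all }y\in M\cap B_{R/4}(x).$$
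For $x\in M$ one may take $\rho=0$, with $A_0u(x)=\Theta(x)u(x)$.

(b) Let $V_i\to V$ be stationary integral varifolds in $U$. Let $x\in\mathcal I$, $B_r(x)\Subset U$ and $\eta>0$. There is $s>0$ such that, for large $i$, every nonnegative harmonic function on $V_i$ in $B_r(x)$ satisfies $\sup u\le(1+\eta)\inf u$ on $M_i\cap B_s(x)$.

Call a Borel set $E$ *invariant* if $1_E\in H^1_{\rm loc}$.

**Theorem 3 (infinity).** Let $U=\mathbb R^N$ and $\Theta_\infty<\infty$.

(a) Every nonnegative harmonic function is bounded. The bounded harmonic functions have a basis $h_1,\dots,h_m$, unique up to order, with $h_j\ge0$, $\sum h_j=1$ and $\sup h_j=1$. The limits $\theta_j=\lim_{R\to\infty}A_Rh_j(0)$ exist, with $\theta_j\ge1$ and $\sum\theta_j=\Theta_\infty$.

(b) As $y\to\infty$ in $M$, uniformly for $x$ in bounded subsets of $M$,
$$\frac{G(x,y)}{\Gamma(x,y)}-\sum_{j=1}^m\frac{h_j(x)h_j(y)}{\theta_j}\longrightarrow0 .$$

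(c) Every tangent cone at infinity is a sum of $m$ stationary integral cones with densities $\theta_1,\dots,\theta_m$.

(d) For $x\in M$, a bound $G(x,\cdot)\ge c\,\Gamma_x$ with $c>0$ holds if and only if $x\in\operatorname{spt}(\mu\llcorner E)$ for every invariant $E$ with $\mu(E)>0$. This holds at every $x$ if $V$ is indecomposable, or if $V$ is a connected properly immersed minimal submanifold.

By the maximum principle, each $h_j$ takes values near $1$ arbitrarily far out. So by (b), the lower and upper limits of $G/\Gamma$ at infinity are $\min_jh_j(x)/\theta_j$ and $\max_jh_j(x)/\theta_j$. Therefore **the limit is $1/\Theta_\infty$ for all $x$ exactly when all bounded harmonic functions are constant**. By (c), a single indecomposable tangent cone at infinity suffices for this, whatever its singular set.

A set $Z$ has *capacity zero* if there are functions $0\le\chi\le1$ of arbitrarily small $H^1$ norm, each equal to $1$ on a neighbourhood of $Z$.

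**Theorem 4 (convergence).** Let $V_i\to V$ be stationary integral varifolds in $\mathbb R^N$. Let $G_i$ be the Green function of $V_i$ on $\Omega_i$, where each compact set lies in $\Omega_i$ for large $i$. Assume that
$$M\setminus(\operatorname{reg}V\cup\operatorname{Indec}V)\ \text{ has capacity zero.}\tag{H}$$
Let $M_i\ni x_i\to x$, and assume either $x\in\mathcal I$ or $\Theta_i(x_i)\to\Theta(x)$. Then
$$G_i(x_i,y_i)\to G(x,y)$$
whenever $M_i\ni y_i\to y\ne x$ and $G(x,\cdot)$ is continuous at $y$. This includes every $y\ne x$ in $\operatorname{reg}V\cup\mathcal I$.

The convergence is also strong in $L^p_{\rm loc}$ for $1\le p<n/(n-2)$. That is,
$$\int\Phi(y,G_i(x_i,y))\,d\mu_i(y)\to\int\Phi(y,G(x,y))\,d\mu(y)$$
for every continuous $\Phi(y,t)$ that vanishes for large $|y|$ and satisfies $|\Phi|\le C(1+|t|^p)$.

Condition (H) holds whenever the singular points of density at least $2$ have $\sigma$-finite $\mathcal H^{n-2}$ measure (§8). Theorem 4 thus removes multiplicity one and volume growth from Guo's theorem, and allows codimension-one singularities such as triple junctions. Neither (H) nor the condition on the poles can be dropped.

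The main idea is to read the monotonicity formula as an exact formula for the Green function, equation (3.2), whose error term can be estimated pointwise.

## 2. Preliminaries

We use two theorems of Allard [1, 7.3 and 6.4]; see also [14, 15].

**Sobolev inequality.** If $W$ is an integral $n$-varifold with locally bounded first variation and $0\le\phi\in C_c^1$, then
$$\|\phi\|_{L^{n/(n-1)}(\|W\|)}\le\kappa\Big(\int|\nabla\phi|\,d\|W\|+\int\phi\,d\|\delta W\|\Big),\qquad\kappa=\kappa(n,N).$$
Here $\nabla$ is the tangential gradient. For stationary $W$ this gives $\|\phi\|_{np/(n-p)}\le C\|\nabla\phi\|_p$ for $1\le p<n$.

**Compactness.** A sequence of integral varifolds with locally uniformly bounded mass and first variation has a subsequence converging to an integral varifold.

As in [11, 13], $H^1_{\rm loc}$ and $H^1_0$ are defined by approximation in the norm $\|u\|_2+\|\nabla u\|_2$, using smooth ambient functions (equivalently, Lipschitz ones). Stationarity gives
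$$\int u\operatorname{div}_VX=-\int\nabla u\cdot X\qquad(X\in C_c^1),\tag{2.1}$$
so $\nabla u$ is well defined. The equation $-\Delta u=f$ means $\int\nabla u\cdot\nabla\phi=\int f\phi$ for all test functions $\phi$.

The product, chain and truncation rules and Caccioppoli's inequality hold with their usual proofs. So do the following two facts. An $L^2_{\rm loc}$ limit of a bounded sequence in $H^1_{\rm loc}$ lies in $H^1_{\rm loc}$. A nonnegative $H^1(\Omega)$ function lying below an $H_0^1(\Omega)$ function lies in $H^1_0(\Omega)$.

For open $B\Subset U$ we have the coarea inequality
$$\int_{\mathbb R}\|\delta(V\llcorner\{u>t\})\|(B)\,dt\le\int_B|\nabla u|.\tag{2.2}$$
Indeed, apply (2.1) to $\min\{1,(u-t)_+/\epsilon\}$ and let $\epsilon\to0$. For a.e. $t$, the integrand is then at most $-\frac d{dt}\int_{B\cap\{u>t\}}|\nabla u|$.

### The monotonicity formula

For $x\in\mathbb R^N$ and $\rho>0$ define
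$$\Gamma_x^\rho(y)=\int_{|y-x|}^\infty\frac{s\,ds}{n\omega_n\max(s,\rho)^n},\qquad q_x(y)=\frac{|(y-x)^\perp|^2}{\omega_n|y-x|^{n+2}},$$
where $\perp$ denotes the component normal to $T_yV$. The function $\Gamma^\rho_x$ equals $\Gamma_x$ outside $B_\rho(x)$. It increases to $\Gamma_x$ as $\rho\downarrow0$, and it is at most $\frac n2c_n\rho^{2-n}$.

With $r=|y-x|$ we have $\operatorname{div}_V(\psi(r)(y-x))=n\psi+r\psi'|\nabla r|^2$. Hence (2.1) gives
$$-\Delta\Gamma_x^\rho=\sigma_x^\rho:=\frac{1_{B_\rho(x)}}{\omega_n\rho^n}+1_{B_\rho(x)^c}\,q_x.\tag{2.3}$$
The corner of $\psi$ at $r=\rho$ is handled by smoothing, since $\nabla r=0$ a.e. on $\{r=\rho\}$.

Subtract (2.3) for two radii $\rho<R$. For $u\in H^1_{\rm loc}$ near $\overline B_R(x)$ this yields
$$A_Ru(x)-A_\rho u(x)=\int_{B_R(x)\setminus B_\rho(x)}uq_x-\int\nabla u\cdot\nabla(\Gamma_x^\rho-\Gamma_x^R).\tag{2.4}$$
The case $u=1$ is the monotonicity formula: $\int_{B_R(x)\setminus B_\rho(x)}q_x=\Theta(x,R)-\Theta(x,\rho)$. Recall that $\Theta\ge1$ on $M$.

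Monotonicity and the layer-cake formula give $\int_{B_s(y)}\Gamma_y\le\Theta(y,s)s^2$. So for $f\ge0$,
$$\int\Gamma_yf\le\Theta(y,s)\,s^2\|f\|_{L^\infty(B_s(y))}+c_ns^{2-n}\int f.\tag{2.5}$$

**Lemma 1.**

(a) If $u\ge0$ is subharmonic, then $A_ru(x)$ is nondecreasing in $r$.

(b) Harmonic functions are locally bounded. If $u$ is harmonic near $\overline B_R(x)$ and $x\in M$, then $u(x)$ exists and
$$\Theta(x)u(x)=A_Ru(x)-\int_{B_R(x)}uq_x,\qquad\Theta(x)|u(x)|\le A_R|u|(x).$$

(c) If $u$ is harmonic near $\overline B_R(x)$, then $\int_{B_{R/2}(x)}\Gamma_x|\nabla u|^2\le2A_R(u^2)(x)$.

(d) A locally bounded sequence of harmonic functions has a subsequence converging locally uniformly on $M$ to a harmonic function.

*Proof.* Part (a) follows from (2.4). Applied to $|u|$ at Lebesgue points, it gives local boundedness. Letting $\rho\to0$ in (2.4) and in (a) then gives (b).

For (c), apply (2.4) to $u^2$ and let $\rho\to0$. This gives $2\int(\Gamma_x-\Gamma_x^R)|\nabla u|^2\le A_R(u^2)(x)$. On $B_{R/2}(x)$ we have $\Gamma_x^R\le n2^{1-n}\Gamma_x\le\frac34\Gamma_x$.

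For (d), Caccioppoli's inequality gives a subsequence converging to a harmonic function, weakly in $H^1_{\rm loc}$ and weakly-$*$ in $L^\infty_{\rm loc}$. Since $q_x\in L^1_{\rm loc}$, the identity in (b) gives pointwise convergence, hence convergence in $L^1_{\rm loc}$. The inequality in (b) makes it locally uniform. ∎

## 3. The Green function and Theorem 1

For $\Omega\Subset U$ and $f\in L^2(\Omega)$, let $G_\Omega f\in H_0^1(\Omega)$ solve $-\Delta G_\Omega f=f$. This operator is symmetric and preserves positivity. We use the maximum principle in the following form.

**(MP)** If $w\in H^1_{\rm loc}(U)$, $-\Delta w=f$ in $\Omega$, and $\alpha\le w\le\beta$ near $\partial\Omega$, then $\alpha\le w-G_\Omega f\le\beta$ in $\Omega$.

To prove it, test with $(w-G_\Omega f-\beta)_+$. This lies in $H_0^1(\Omega)$ because it is at most $(w-\beta)_++|G_\Omega f|$. The lower bound is symmetric.

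For $f\ge0$ it follows that $G_\Omega f$ increases with $\Omega$. We extend $G_\Omega f$ by monotone limits to all measurable $f\ge0$ and to $\Omega=\mathbb R^N$.

Let $x\in\Omega$ and $\rho<d:=\operatorname{dist}(x,\partial\Omega)$, and put
$$g_x^\rho=G_\Omega\big(1_{B_\rho(x)}/(\omega_n\rho^n)\big).$$
For bounded $\Omega$, set $\ell_x=\Gamma_x^\rho-G_\Omega\sigma_x^\rho$. This function does not depend on $\rho$, since $\Gamma_x^\rho-\Gamma_x^{\rho'}\in H_0^1(\Omega)$. By (MP),
$$g_x^\rho=\Gamma_x^\rho-G_\Omega(1_{B_\rho(x)^c}q_x)-\ell_x,\qquad0\le\ell_x\le c_nd^{2-n}.\tag{3.1}$$
By exhaustion, (3.1) also holds for $\Omega=\mathbb R^N$, with $\ell_x=0$. In all cases $0\le g_x^\rho\le\Gamma_x^\rho$.

Now let $x\in M$ and $\rho\to0$. By monotone convergence in (3.1), the functions $G_x^\rho:=g_x^\rho/\Theta(x,\rho)\le\Gamma_x$ converge a.e. and in $L^1_{\rm loc}$. Their limit $G_\Omega(x,\cdot)$ satisfies
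$$\boxed{\ \Theta(x)\,G_\Omega(x,\cdot)=\Gamma_x-G_\Omega q_x-\ell_x.\ }\tag{3.2}$$
In particular $G_\Omega(x,\cdot)\uparrow G(x,\cdot)$ as $\Omega\uparrow\mathbb R^N$. Following Grüter and Widman [10], Guo defines his Green functions as subsequential limits of these same approximations. So they agree with ours.

By Lemma 1(d), $G_\Omega(x,\cdot)$ is harmonic away from $x$, and $G_x^\rho$ converges to it locally uniformly there. Letting $\rho\to0$ in $[G_x^\rho]_{y,\rho}=[G_y^\rho]_{x,\rho}$ proves symmetry. Formula (3.2) gives the upper bound in Theorem 1 a.e., hence everywhere by averaging.

Also $[G_\Omega f]_{y,\rho}=\int G_y^\rho f$. So if $y\in M\cap\Omega$ and $\int_\Omega\Gamma_y|f|<\infty$, dominated convergence gives
$$G_\Omega f(y)=\int_\Omega G_\Omega(y,\cdot)f,\qquad|G_\Omega f(y)|\le\int_\Omega\Gamma_y|f|.\tag{3.3}$$

**Lemma 2.** Let $\Omega=B_R(x)\Subset U$ and $0<\rho\le R/2$. Put $\Lambda=\Theta(x,R)$ and $e=\Lambda-\Theta(x,\rho)$. For a.e. $y\in B_{R/2}(x)$, with $t=\max(|y-x|,\rho)$,
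$$g_x^\rho(y)\ge c_nt^{2-n}\big(1-(t/R)^{n-2}-C(n)\Lambda^{1-2/n}e^{2/n}\big).$$

*Proof.* Let $f=1_{B_R(x)\setminus B_\rho(x)}q_x$, so that $\int f=e$. Since $\Gamma_x^\rho(y)\ge c_nt^{2-n}$, by (3.1) it suffices to bound $G_\Omega f(y)$. We may assume $e>0$.

On $B_{t/2}(y)$ we have $f\le\omega_n^{-1}(2/t)^n$. For $s\le R/2$ we have $\Theta(y,s)\le\Theta(y,R/2)\le2^n\Lambda$. Apply (3.3) and (2.5) with $s=\delta t/2$, where $\delta=(e/\Lambda)^{1/n}\le1$:
$$G_\Omega f(y)\le C(\Lambda\delta^2+\delta^{2-n}e)\,t^{2-n}=2C\Lambda^{1-2/n}e^{2/n}t^{2-n}.\qquad∎$$

Let $\rho\to0$ and use monotonicity in $\Omega$. This gives the remaining inequality of Theorem 1. The limit follows by letting first $y\to x$ and then $R\to0$. ∎

## 4. Proof of Theorem 2(a)

Normalize $x=0$, $R=1$, and take $\Omega=B_1$. Constants depend only on $n$ and $\Lambda$. By Lemma 2 we can choose $\varepsilon\le1$ so that $g_0^\rho\ge c_n/2$ a.e. on $B_{1/2}$. Put $a=A_\rho u(0)$.

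For $\tau>0$ let $E=\{u>\tau\}\cap B_{1/2}$. Suppose $\mu(E)>0$, and let $w=G_\Omega1_E$. Apply (3.3) and (2.5) with $s=\frac12(\mu(E)/(\Lambda\omega_n))^{1/n}\le\frac12$. This gives
$$w\le b:=C\mu(E)^{2/n}\quad\text{on }B_{1/2}.$$
Thus $\phi=(w-bu/\tau)_+$ lies in $H_0^1(\Omega)$ and vanishes a.e. on $E$. Since $u$ is harmonic,
$$\int|\nabla\phi|^2=\int\nabla w\cdot\nabla\phi=\int_E\phi=0.$$
Hence $w\le bu/\tau$. By symmetry of $G_\Omega$,
$$\frac{ba}\tau\ge A_\rho w(0)=\int_Eg_0^\rho\ge\frac{c_n}2\mu(E).$$
Therefore $\mu(E)\le(Ca/\tau)^{n/(n-2)}$. Also $\mu(E)\le\Lambda\omega_n$. Integrating in $\tau$ gives $\int_{B_{1/2}}u\le Ca$, and Lemma 1(b) gives $u\le Ca$ on $B_{1/4}$.

Inserting this bound in (2.4) gives $A_{1/4}u(0)\le(1+Ce)a$. Finally, for $y\in M\cap B_{1/4}$,
$$\Theta(y)u(y)\le A_{1/4-|y|}u(y)\le(1-4|y|)^{-n}A_{1/4}u(0).$$
The case $\rho=0$ follows by letting $\rho\to0$. ∎

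## 5. Proof of Theorem 3

Here $\Theta(x,r)\le\Theta_\infty$ for all $x$ and $r$. For bounded $w$, put $A_\infty w=\lim_{R\to\infty}A_Rw(x)$ when the limit exists. It does not depend on $x$, because $\mu(B_{R+|x|}\setminus B_{R-|x|})=o(R^n)$. Call $w$ *negligible* if $A_\infty|w|=0$. The negligible functions form an ideal in $L^\infty(\mu)$.

### Part (a)

Choose $\rho$ with $\Theta_\infty-\Theta(0,\rho)\le\varepsilon(n,\Theta_\infty)$, and let $R\to\infty$ in Theorem 2(a). This shows that nonnegative harmonic functions are bounded.

Let $\mathcal B$ be the space of bounded harmonic functions. By Lemma 1(a) and polarization, $\langle u,v\rangle=A_\infty(uv)$ exists for $u,v\in\mathcal B$. Lemma 1 also gives
$$\sup u^2\le\langle u,u\rangle,\qquad\int\Gamma_x|\nabla u|^2\le2\langle u,u\rangle\quad(x\in\mathbb R^N).\tag{5.1}$$
(For bounded coordinate functions, an energy bound of this type appears in [5].) By dominated convergence,
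$$\int\Gamma_0^R|\nabla u|^2\to0\quad\text{as }R\to\infty.\tag{5.2}$$

We bound the dimension by Li's trace argument [12]. Let $u_1,\dots,u_l$ be orthonormal and fix $x\in M$. Applying (5.1) to $\sum_ju_j(x)u_j$ gives $\sum_ju_j(x)^2\le1$. Applying $A_\infty$ gives $l\le\Theta_\infty$. So $m=\dim\mathcal B$ is finite.

Next we construct the product on $\mathcal B$ familiar from the theory of Poisson boundaries [9]. For $u\in\mathcal B$ let $P=G(|\nabla u|^2)$. It is bounded, by (3.3) and (5.1). It is the increasing limit of $P_k=G_{B_k}\min(|\nabla u|^2,k)$. Testing with $\zeta^2(\|P\|_\infty-P_k)$, for cutoffs $\zeta$, bounds $P_k$ in $H^1_{\rm loc}$. Hence $-\Delta P=|\nabla u|^2$, and $u^2+2P\in\mathcal B$. Moreover $P$ is negligible, because
$$A_RP(0)=\int g_0^R|\nabla u|^2\le\int\Gamma_0^R|\nabla u|^2\to0.$$

By polarization, for $u,v\in\mathcal B$ there is $u*v\in\mathcal B$ such that $u*v-uv$ is negligible. It is unique by (5.1). Uniqueness shows that $*$ is bilinear, commutative and associative, with unit $1$. We also have $u*u\ge0$ and $\langle u*v,w\rangle=A_\infty(uvw)$.

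Thus the operators $v\mapsto u*v$ commute and are self-adjoint. Let $e_1,\dots,e_m$ be an orthogonal basis of common eigenvectors. For $i\ne j$, the product $e_i*e_j$ is a multiple of both $e_i$ and $e_j$, so it vanishes.

Write $1=\sum h_j$ with $h_j\in\mathbb Re_j$. Then $h_j*e_j=e_j$, so $h_j\ne0$ and $h_j=h_j*h_j\ge0$. Hence the $h_j$ form an orthogonal basis, $h_j(1-h_j)$ is negligible, and
$$\theta_j=A_\infty h_j=\langle h_j,h_j\rangle>0,\qquad\sum\theta_j=\Theta_\infty.$$
Since $A_\infty(h_j^2)\le(\sup h_j)A_\infty h_j$, we get $\sup h_j=1$. Then $\theta_j\ge1$ by (5.1).

For any basis with the properties in (a), $\sum a_jh_j\ge0$ holds exactly when all $a_j\ge0$. So the $h_j$ span the extreme rays of the cone of nonnegative harmonic functions. This gives uniqueness.

### Part (b)

Let $y_k\in M$ with $r_k=|y_k|\to\infty$, and put $u_k=G(y_k,\cdot)/\Gamma_0(y_k)$. By Theorem 1,
$$0\le u_k(z)\le(r_k/|z-y_k|)^{n-2}.$$
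By Lemma 1(d), along a subsequence $u_k\to u\in\mathcal B$ locally uniformly, and $h_j(y_k)\to a_j$ for each $j$. We claim that
$$\langle u,h_j\rangle=a_j.\tag{5.3}$$
This gives $u=\sum a_jh_j/\theta_j$. Since $G$ is symmetric and $\Gamma(x,y_k)/\Gamma_0(y_k)\to1$ locally uniformly in $x$, part (b) follows.

Fix $R>0$ and write $h=h_j$, $\gamma=\Gamma_0^R$, $\sigma=\sigma_0^R$. Constants $C$ below are independent of $R$ and $k$. By (2.3),
$$-\Delta(\gamma h)=F:=\sigma h-2\nabla\gamma\cdot\nabla h.$$
The function $\sigma$ is bounded and integrable, and $\int\Gamma_y|\nabla\gamma|^2<\infty$. With (5.1), this gives $\int\Gamma_y|F|<\infty$ for every $y$.

By (MP), $|\gamma h-G_{B_L}F|\le CL^{2-n}$ on $B_L$. Use (3.3) and let $L\to\infty$. We obtain $\gamma(y)h(y)=\int G(y,\cdot)F$ for all $y\in M$. So for $r_k>R$,
$$h(y_k)=\int u_kF.\tag{5.4}$$

*The outer region.* Let $T_k=\{|z|\ge r_k/8\}$. We show that $\int_{T_k}u_k|F|\to0$. Fix $\delta\in(0,\frac12)$ and take $k$ large.

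On $T_k$ we have $\sigma\le Cr_k^{-n}$. So (2.5) with $s=\delta r_k$ gives
$$\int_{T_k}u_k\sigma\le C\delta^2+C\delta^{2-n}\int_{T_k}\sigma=C\delta^2+o(1).$$
On $D_k=B_{\delta r_k}(y_k)$ we have $u_k|\nabla\gamma|\le Cr_k^{-1}\Gamma_{y_k}$. By (5.1),
$$\int_{D_k}u_k|\nabla\gamma||\nabla h|\le\frac C{r_k}\Big(\int_{D_k}\Gamma_{y_k}\Big)^{1/2}\Big(\int\Gamma_{y_k}|\nabla h|^2\Big)^{1/2}\le C\delta.$$
On $T_k\setminus D_k$ we have $u_k\le C_\delta(r_k/|z|)^{n-2}$. Therefore
$$\int_{T_k\setminus D_k}u_k|\nabla\gamma||\nabla h|\le C_\delta\Big(\int_{T_k}\frac{r_k^{2n-4}}{|z|^{3n-4}}\Big)^{1/2}\Big(\int_{T_k}\Gamma_0|\nabla h|^2\Big)^{1/2}.$$
The first integral on the right is bounded, by summing over dyadic annuli. The second tends to zero by (5.1). Letting $k\to\infty$ and then $\delta\to0$ proves the assertion.

*The inner region.* Choose cutoffs $0\le\zeta_k\le1$, equal to $1$ on $B_{r_k/8}$ and supported in $B_{r_k/4}$, with $|\nabla\zeta_k|\le C/r_k$. By dominated convergence, $\int\zeta_ku_k\sigma h\to\int u\sigma h$. By the monotonicity formula,
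$$\Big|\int u\sigma h-A_R(uh)(0)\Big|\le\Theta_\infty-\Theta(0,R).$$
Testing the equation for $h$ with $\zeta_ku_k\gamma$ gives
$$\int\zeta_ku_k\nabla\gamma\cdot\nabla h=-\int\gamma\,\nabla(\zeta_ku_k)\cdot\nabla h.$$
On $B_{r_k/2}$ the function $u_k$ is harmonic and at most $2^{n-2}$. So Lemma 1(c) gives
$$\int\gamma|\nabla(\zeta_ku_k)|^2\le2\int_{B_{r_k/4}}\Gamma_0|\nabla u_k|^2+\frac C{r_k^2}\int_{B_{r_k/4}}\Gamma_0\le C.$$

Now let $k\to\infty$ in (5.4) and use Cauchy–Schwarz:
$$|a_j-A_R(uh)(0)|\le\Theta_\infty-\Theta(0,R)+C\Big(\int\Gamma_0^R|\nabla h|^2\Big)^{1/2}.$$
By (5.2), letting $R\to\infty$ proves (5.3).

### Part (c)

Let $V_i$ be $V$ scaled by $1/R_i$, where $R_i\to\infty$, and suppose $V_i\to\mathbf C$. Fix $j$ and put $v_i(z)=h_j(R_iz)$. For every $L$, (5.2) gives
$$\int_{B_L}|\nabla v_i|^2d\mu_i\le c_n^{-1}L^{n-2}\int\Gamma_0^{LR_i}|\nabla h_j|^2\to0.$$
By (2.2), there are $L_i\to\infty$ and $t_i\in(\frac14,\frac34)$ such that $W_i=V_i\llcorner\{v_i>t_i\}$ satisfies $\|\delta W_i\|(B_{L_i})\to0$. Along a subsequence, $W_i$ converges to a stationary integral varifold $\mathbf C_j$.

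We have $|v_i-1_{\{v_i>t_i\}}|\le4v_i(1-v_i)$, and $h_j(1-h_j)$ is negligible. So the weighted varifolds $v_iV_i$ also converge to $\mathbf C_j$. Hence $\sum_j\mathbf C_j=\mathbf C$, and $\|\mathbf C_j\|(B_r)=\theta_j\omega_nr^n$ for all $r$. A stationary integral varifold with constant density ratio is a cone [15, §19].

### Part (d)

We need two facts about a bounded superharmonic function $u\ge0$ on $V$.

*The set $\{u>0\}$ is invariant.* Testing with $\zeta^2/(u+\epsilon)$ gives $\int\zeta^2|\nabla\log(u+\epsilon)|^2\le4\int|\nabla\zeta|^2$. As $\epsilon\to0$, the functions $\log(1+u/\epsilon)/\log(1/\epsilon)$ converge boundedly to $1_{\{u>0\}}$, and their gradients tend to zero in $L^2_{\rm loc}$.

*If $u>0$ a.e., then $u$ is locally bounded away from zero.* By Lemma 1(a), a.e. on $B_R$,
$$(t-u)_+\le t\,\frac{\mu(B_{2R}\cap\{u<t\})}{\omega_nR^n}.$$
The right side is at most $t/2$ for small $t>0$.

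Assume the condition in (d). The function $u=\min(G(x,\cdot),1)$ equals $1$ near $x$ by Theorem 1, and it is superharmonic. Its zero set is invariant and misses a neighbourhood of $x$, so it is null. Thus $G(x,\cdot)$ is locally bounded away from zero.

Each set $\{h_j>0\}$ is invariant and has positive measure. So $h_j$ does not vanish identically near $x$, and Theorem 2(a) with $\rho=0$ gives $h_j(x)>0$. By (b), $G(x,\cdot)/\Gamma_x$ has a positive lower limit at infinity. Together with Theorem 1, this proves the lower bound.

Conversely, let $E$ be invariant. Then $\nabla1_E=0$, since $1_E^2=1_E$. Suppose $\mu(E)>0$ and $x\notin\operatorname{spt}(\mu\llcorner E)$. For bounded $\Omega$ and small $\rho$, test the equation for $g_x^\rho$ with $1_Eg_x^\rho$. This gives $1_Eg_x^\rho=0$. So $G(x,\cdot)=0$ a.e. on $E$, and the lower bound fails.

Finally, if $E$ is invariant, then $V\llcorner E$ and $V\llcorner E^c$ are stationary by (2.1). So $E$ is null or conull when $V$ is indecomposable. The same holds for a connected immersed submanifold, because $1_E$ pulls back to a Sobolev function with zero gradient. ∎

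## 6. Indecomposable tangent cones

In this section $V_i\to V$ are stationary integral varifolds in $U$. The next lemma uses the compactness argument of Bombieri and Giusti [2], as adapted in [6, 11].

**Lemma 3.** Let $x\in M$ and $S\subset(0,1)$. Suppose every tangent cone at $x$ arising along radii in $S$ is indecomposable. Then there is $k\in\mathbb N$ such that, for each $r\in S$ with $r<k^{-2}$ and all $i\ge i(r)$,
$$\inf_c\int_{B_r(x)}|u-c|^2d\mu_i\le kr^2\int_{B_{kr}(x)}|\nabla u|^2d\mu_i$$
for all $u$ that are $H^1$ on $V_i$ near $\overline B_{kr}(x)$.

*Proof.* Let $W$ be $V_i$ translated by $-x$ and scaled by $1/r$. We first show that for some $k$, with the same quantifiers, all Borel sets $E$ satisfy
$$\min\{\|W\|(B_2\cap E),\|W\|(B_2\setminus E)\}\le k\,\|\delta(W\llcorner E)\|(B_k).\tag{6.1}$$
Otherwise, for each large $k$ there is $r_k\in S$ with $r_k<k^{-2}$ for which (6.1) fails for infinitely many $i$. Choose these indices large enough and pass to a subsequence. We obtain counterexamples $(W_k,E_k)$ such that $W_k$ converges to an indecomposable tangent cone $\mathbf C$.

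Put $p_k=\|\delta(W_k\llcorner E_k)\|(B_k)$ and $v(t)=\|W_k\|(E_k\cap B_t)$. Then $p_k<v(2)/k\to0$. The Sobolev inequality with radial cutoffs gives
$$v^{1-1/n}\le\kappa(p_k+v')\quad\text{a.e. on }(2,3).$$
Since $v$ is bounded there, $\kappa p_k\le\frac12v^{1-1/n}$ for large $k$. Integrating gives $v(3)\ge(2n\kappa)^{-n}$. The same argument applies to $E_k^c$. By compactness, $\mathbf C$ is a sum of two nonzero stationary integral varifolds, a contradiction.

Let $c$ be a median of $u$ on $B_2$. Applying (6.1) to superlevel sets and using (2.2) gives, on $W$,
$$\|u-c\|_{L^1(B_2)}\le k\|\nabla u\|_{L^1(B_k)}.$$
The mass $\|W\|(B_k)$ is bounded independently of $r$ for large $i$. Apply the Sobolev inequality with cutoffs on finitely many balls between $B_2$ and $B_1$, raising the exponent from $1$ until it is at least $2$. This gives $\|u-c\|_{L^2(B_1)}\le C\|\nabla u\|_{L^2(B_k)}$. Now enlarge $k$. ∎

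**Lemma 4.** Let $x\in\mathcal I$, $B_r(x)\Subset U$ and $\eta>0$. There is $s>0$ such that, for large $i$, every harmonic function $u$ on $V_i$ in $B_r(x)$ with $|u|\le1$ has oscillation at most $\eta$ on $M_i\cap B_s(x)$.

*Proof.* Apply Lemma 3 to a sequence $S=\{s_l\}$ producing an indecomposable cone. After thinning it, we may assume $s_1<k^{-2}$, $ks_1<r/4$ and $s_{l+1}\le s_l/2$. By Lemma 1(c),
$$\sum_ls_l^{2-n}\int_{B_{ks_l}(x)}|\nabla u|^2d\mu_i\le C\int_{B_{r/4}(x)}\Gamma_x|\nabla u|^2d\mu_i\le C.$$
Given $L$, some term with $l\le L$ is at most $C/L$. For large $i$, Lemma 3 applies at all of $s_1,\dots,s_L$. With Lemma 1(b), it bounds the oscillation on $B_{s_l/2}(x)\supset B_{s_L/2}(x)$ by $CL^{-1/2}$. Take $L$ large. ∎

Taking $V_i=V$ shows that harmonic functions are continuous at points of $\mathcal I$. They are smooth on $\operatorname{reg}V$ by elliptic regularity.

*Proof of Theorem 2(b).* Put $\Lambda=\Theta(x)+1$, and choose $R<r/2$ with $\Theta(x,2R)-\Theta(x)<\varepsilon(n,\Lambda)$. For fixed $s\le R/8$ and large $i$, part (a) applies to $V_i$ with $\rho=s$. It gives
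$$\sup_{B_{R/8}(x)}u\le C(n,\Lambda)\sup_{B_s(x)}u.$$
By Lemma 4 on $B_{R/8}(x)$, we can therefore choose $s$ so that $\operatorname{osc}_{B_s(x)}u\le\frac\eta{1+\eta}\sup_{B_s(x)}u$ for large $i$. ∎

## 7. Proof of Theorem 4

The main step is to show that weak limits of Sobolev functions are Sobolev functions. We use discrete convolutions, a standard device on metric measure spaces; see, for example, [8]. Our Poincaré constants are not uniform in the point, so we apply it on one set after another.

**Proposition 5.** Assume (H). Let $u_i\in H^1_{\rm loc}(V_i)$ be uniformly bounded, with $\sup_i\int|\nabla u_i|^2d\mu_i<\infty$. Then there is a bounded $u\in H^1_{\rm loc}(V)$ such that, along a subsequence, $u_i\mu_i\to u\mu$ and $\nabla u_i\,\mu_i\to\nabla u\,\mu$ as Radon measures.

*Proof.* **Step 1: weak limits.** Along a subsequence, the weighted varifolds $u_iV_i$ converge to a signed measure dominated by a multiple of $V$. Since $V$ is rectifiable, this limit is $uV$ for some $u\in L^\infty(\mu)$. By Cauchy–Schwarz we may also assume $\nabla u_i\,\mu_i\to\xi\mu$ with $\xi\in L^2(\mu)$. Then (2.1) holds for $u$, with $\xi$ in place of $\nabla u$. It remains to prove $u\in H^1_{\rm loc}$.

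Let $\mathcal W=\{au+b:a,b\in C_c^\infty(\mathbb R^N)\}$. Each $v=au+b$ satisfies (2.1) with $\xi_v=a\xi+u\nabla a+\nabla b$ in place of $\nabla v$. Put $\|v\|^2=\int(v^2+|\xi_v|^2)$.

Let $O(v)$ be the largest open set on which $v$ is $H^1_{\rm loc}$; there $\nabla v=\xi_v$. This set contains $\mathbb R^N\setminus M$. It also contains $\operatorname{reg}V$, because on a smooth manifold a function with weak gradient in $L^2$ can be approximated locally by smooth functions.

Let $E_k$ be the set of $z\in\operatorname{Indec}V\cap B_k$ at which Lemma 3 holds with $S=(0,1)$ and constant $k$. Then $\bigcup_kE_k=\operatorname{Indec}V$.

For $v=au+b$, let $\nu$ be a subsequential limit of the measures $|\nabla(au_i+b)|^2\mu_i$. It is a finite measure. Lemma 3 and lower semicontinuity give
$$\inf_c\int_{B_r(z)}|v-c|^2\le kr^2\nu(\overline B_{kr}(z))\qquad(z\in E_k,\ r<k^{-2}).\tag{7.1}$$

**Step 2: smoothing near $E_k$.** We claim that for $v\in\mathcal W$, $k\in\mathbb N$ and $\eta>0$ there is $v'\in\mathcal W$ with
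$$\|v'-v\|<\eta,\qquad\|v'\|_\infty\le\|v\|_\infty,\qquad O(v')\supset O(v)\cup E_k.$$
For small $r$, take a maximal $r$-separated set $\{z_j\}\subset E_k$; it is finite. Choose $0\le\phi_j\in C_c^\infty(B_{3r}(z_j))$ with $|\nabla\phi_j|\le C/r$ and $\sum\phi_j\le1$, with equality on $\bigcup B_{2r}(z_j)$. Put $b_j=[v]_{z_j,3r}$ and
$$v_r=v-\sum_j\phi_j(v-b_j)\in\mathcal W.$$
Then $\|v_r\|_\infty\le\|v\|_\infty$. Also $O(v_r)\supset O(v)\cup E_k$, since $v_r$ is smooth near $E_k$.

The balls $\overline B_{3kr}(z_j)$ have overlap at most $C(N,k)$. So (7.1) gives
$$\sum_j\int_{B_{3r}(z_j)}|v-b_j|^2\le Cr^2,$$
with $C$ independent of $r$. Hence $v_r\to v$ in $L^2$ as $r\to0$, and $\xi_{v_r}$ is bounded in $L^2$. By (2.1), $\xi_{v_r}\to\xi_v$ weakly. By Mazur's lemma, a finite convex combination of the $v_r$ has the required properties.

**Step 3: conclusion.** Fix $\zeta\in C_c^\infty$ and $\eta\in(0,1)$. Start with $v^0=\zeta u$ and apply Step 2 for $k=1,2,\dots$, obtaining $v^k$ with $\|v^k-v^{k-1}\|<2^{-k}\eta$. The open sets $O(v^k)$ increase, and they cover the complement of the set $Z$ in (H).

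Choose $0\le\chi\le1$ with $\|\chi\|_{H^1}<\eta$ and $\chi=1$ on an open set $O\supset Z$. By compactness, $\operatorname{spt}\zeta\subset O\cup O(v^k)$ for some $k$.

The function $w=(1-\chi)\zeta v^k$ vanishes on $O$ and outside $\operatorname{spt}\zeta$, and it is $H^1_{\rm loc}$ on $O(v^k)$. So $w\in H^1$. Moreover
$$|\nabla w|\le C(|\xi_{v^k}|+|\nabla\zeta|+|\nabla\chi|),\qquad\|w-\zeta^2u\|_2\le C\eta,$$
with $C$ independent of $\eta$. Letting $\eta\to0$ gives $\zeta^2u\in H^1$. ∎

We now prove Theorem 4. Below, $\rho$ ranges over radii with $\mu(\partial B_\rho(x))=0$.

**Convergence with an averaged pole.** Let $f=1_{B_\rho(x)}$ and $u_i=G_if$, extended by zero outside $\Omega_i$. By (3.3) and (2.5), $0\le u_i(y)\le C(1+|y|)^{2-n}$, with $C$ independent of $i$.

Each $u_i$ lies in the closure of $C_c^\infty$ in the energy norm, and $\int|\nabla u_i|^2d\mu_i=\int fu_i\,d\mu_i\le C$. This is clear for bounded $\Omega_i$. For the whole space it follows from the identity
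$$\int|\nabla(G_{B_{L'}}f-G_{B_L}f)|^2=\int f\,(G_{B_{L'}}f-G_{B_L}f)\qquad(L<L'),$$
which shows that the exhaustion converges in energy. The function $Gf$ on $V$ has the same properties.

By Proposition 5, every subsequential weak limit $u$ of the $u_i$ lies in $H^1_{\rm loc}$ and solves $-\Delta u=f$. It tends to zero at infinity, so $u=Gf$ by (MP). For $\phi\in C_c^\infty$ and large $i$ it follows that
$$\int|\nabla(u_i-\phi)|^2d\mu_i=\int(fu_i-2f\phi+|\nabla\phi|^2)\,d\mu_i\longrightarrow\int|\nabla(u-\phi)|^2d\mu.$$
We can choose $\phi$ to make the right side arbitrarily small. By the Sobolev inequality, $\phi$ is then close to $u$ in $L^{2n/(n-2)}(\mu)$, and to $u_i$ in $L^{2n/(n-2)}(\mu_i)$ for large $i$.

Put $w_i^\rho=u_i/\mu_i(B_\rho(x))$. Comparing with $\phi$, we conclude that for all $\zeta\in C_c$ and $c\in\mathbb R$,
$$\int\zeta|w_i^\rho-c|\,d\mu_i\to\int\zeta|G_x^\rho-c|\,d\mu.\tag{7.2}$$

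**Removing the average.** Fix $r>0$. We claim that
$$\lim_{\rho\to0}\limsup_{i\to\infty}\sup_v|v(x_i)-[v]_{x,\rho}|=0,\tag{7.3}$$
where $v$ ranges over harmonic functions on $V_i$ in $B_r(x)$ with $|v|\le1$, and averages use $\mu_i$.

If $x\in\mathcal I$, this follows from Lemma 4. Suppose instead that $\Theta_i(x_i)\to\Theta(x)$. Lemma 1(b), applied to $v-v(x_i)$, gives
$$|v(x_i)-[v]_{x_i,\rho}|\le2\big(\Theta_i(x_i,\rho)-\Theta_i(x_i)\big)\to2\big(\Theta(x,\rho)-\Theta(x)\big).$$
Also $\mu_i(B_\rho(x_i)\triangle B_\rho(x))\to0$. This proves (7.3).

For $z\in M_i\cap\Omega_i\setminus B_{2r}(x)$, take $v=G_i(z,\cdot)$. It is harmonic and at most $c_nr^{2-n}$ on $B_r(x)$. By symmetry $v(x_i)=G_i(x_i,z)$, and by (3.3) $[v]_{x,\rho}=w_i^\rho(z)$. Combine (7.2), (7.3) and the convergence $G_x^\rho\to G(x,\cdot)$. For $\zeta\in C_c(\mathbb R^N\setminus\{x\})$ and $c\in\mathbb R$ we obtain
$$\int\zeta|G_i(x_i,\cdot)-c|\,d\mu_i\to\int\zeta|G(x,\cdot)-c|\,d\mu.\tag{7.4}$$

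**Pointwise and $L^p$ convergence.** Let $y_i\to y\ne x$ and $c=G(x,y)$. For small $s$, Lemma 1(b) and (7.4) give
$$\limsup_i|G_i(x_i,y_i)-c|\le\frac1{\omega_ns^n}\int_{B_{2s}(y)}|G(x,\cdot)-c|.$$
If $G(x,\cdot)$ is continuous at $y$, the right side tends to zero with $s$.

By §6, the continuity points include $(\operatorname{reg}V\cup\mathcal I)\setminus\{x\}$. By (H), this set has full measure. Away from $x$, the integrands $\Phi(y,G_i(x_i,y))$ are thus uniformly bounded and converge along every sequence $M_i\ni y_i\to y$, for $\mu$-a.e. $y$. The extended continuous mapping theorem gives convergence of their integrals there. Near $x$, Theorem 1 and monotonicity give
$$\int_{B_s(x_i)}G_i(x_i,\cdot)^p\,d\mu_i\le Cs^{n-p(n-2)},$$
and likewise for $V$. This tends to zero with $s$, uniformly in $i$. ∎

## 8. Scope and sharpness

**When (H) holds.** Each nonzero summand of a decomposable cone has density at infinity at least $1$. So points with $\Theta<2$ lie in $\operatorname{Indec}V$.

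Sets of $\sigma$-finite $\mathcal H^{n-2}$ measure have capacity zero, by the usual argument (compare [7, §4.7]). Cover a bounded set of finite measure by balls of radii $r_j<1/l$ with $\sum r_j^{n-2}\le C$. The supremum $\chi_l$ of the standard cutoffs has bounded energy and tends to zero in $L^2$. Now apply Mazur's lemma. Countable unions are handled by taking suprema.

**Condition (H) cannot be dropped.** Let $V=P_1+P_2$, where the $n$-planes $P_1,P_2\subset\mathbb R^{n+2}$ meet in an $(n-1)$-plane. Let $V_i=P_1+(P_2+\mathbf e/i)$, with $\mathbf e$ a unit vector normal to both. For $x\in P_1\setminus P_2$, the function $G_i(x,\cdot)$ vanishes on the second plane. But $G(x,\cdot)>0$ on $P_2$, by the explicit formula in [11, Example 1.12]. So locally finite $\mathcal H^{n-1}$ measure of the exceptional set is not enough.

**The condition on the poles cannot be dropped.** Let $V_i$ consist of two parallel planes converging to a double plane. Then $G_i(x_i,\cdot)$ equals $\Gamma_{x_i}$ on one plane and $0$ on the other, while $G=\Gamma/2$.

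**Theorem 2(a) is sharp.** Let two planes $P_1,P_2$ meet only at $x$. Then $u=1_{P_1}$ is harmonic, $u(x)=\frac12$ and $\Theta(x)=2$. With $\rho=0$ we have $e=0$, and the inequality becomes an equality as $y\to x$ in $P_1$.

**The catenoid.** The $n$-dimensional catenoid has $\Theta_\infty=2$. Its height $x_{n+1}$ is harmonic, with bounded range $(-H,H)$. So $m=2$, $h_\pm=\frac12(1\pm x_{n+1}/H)$ and $\theta_\pm=1$. By Theorem 3(b),
$$\frac{G(x,y)}{\Gamma(x,y)}\to\frac12\Big(1\pm\frac{x_{n+1}}H\Big)$$
along the upper and lower ends. This corrects [11, Lemma 1.14], which states the limit $\frac12$ for every pole. The symmetry argument there requires the isometry to fix the pole.
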